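# Prescribed KMS bundles on the Jiang–Su algebra via Toeplitz–Pimsner algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott, Sato and Thomsen proved that every compact simplex bundle with one point over 0 is the KMS bundle of a periodic flow on the Jiang–Su algebra $\mathcal Z$. We give a short proof by a different construction. We build a Toeplitz–Pimsner algebra over the unitized cone of an AF algebra. It has the K-theory of $\mathbb C$ because cones are contractible, and its KMS states are determined by the inequality $\cosh\ge 1$.

## 1. Introduction

A *compact simplex bundle* $(S,\pi)$ is a compact metrizable space $S$ with a continuous map $\pi:S\to\mathbb R$ such that:

- each fibre $S_\beta=\pi^{-1}(\beta)$ is a Choquet simplex, possibly empty;
- the space $\operatorname{Aff}(S)$ of continuous, fibrewise affine real functions separates the points of $S$.

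An isomorphism of bundles is a fibrewise affine homeomorphism over $\mathbb R$.

A *$\beta$-KMS state* for a flow $\theta$ is a $\theta$-invariant state $\omega$ with $\omega(xy)=\omega(y\theta_{i\beta}(x))$ for all $y$ and all analytic $x$. The *KMS bundle* $S^\theta$ is the set of all such pairs $(\omega,\beta)$. For a unital algebra it is a closed subset of the product of the state space with $\mathbb R$.

**Theorem A** (Elliott–Sato–Thomsen [EST, Theorem 3.14]). *Let $(S,\pi)$ be a compact simplex bundle such that $S_0$ is a single point. There is a $2\pi$-periodic flow on $\mathcal Z$ whose KMS bundle is isomorphic to $(S,\pi)$.*

### Previous work

The realization of simplex bundles by flows goes back to Bratteli, Elliott and Kishimoto [BEK]. Elliott and Thomsen [ET] realized them on simple AF algebras. After [EST], Elliott and Sato [ES] extended the realization on $\mathcal Z$ to non-compact proper bundles. To do so they proved a classification theorem for non-simple "rationally AF" algebras. Neagu [N] treated Kirchberg algebras and stably finite classifiable algebras of real rank zero.

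These proofs share one plan. They realize an invariant by a stable algebra, lift an automorphism of the invariant, and identify a corner of the crossed product. For the target $\mathcal Z$, the first two steps require classification theory well beyond AF algebras.

### What is new

We give a new proof of Theorem A. We do not treat non-compact bundles. The proof rests on the following construction, which uses no classification theory beyond that of AF algebras.

**Theorem B.** *Let $(S,\pi)$ be any non-empty compact simplex bundle. There is a simple, separable, unital, nuclear C\*-algebra $\mathcal T$ with a $2\pi$-periodic flow $\theta$ such that:*

1. *the unital inclusion $\mathbb C\to\mathcal T$ is a KK-equivalence;*
2. *every tracial state of $\mathcal T$ is $\theta$-invariant;*
3. *the KMS bundle of $\theta$ is isomorphic to $(S,\pi)$.*

Theorem A follows by tensoring with $\mathcal Z$. The table compares the two proofs.

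| In [EST] | Here |
|---|---|
| Range theorem for the Elliott invariant (Proposition 3.4) | Effros–Handelman–Shen theorem |
| Classification for arbitrary trace simplices, to lift an automorphism (Lemma 3.5) | Lifting to endomorphisms of an AF algebra |
| Modifying the automorphism to get $\mathcal Z$-stability and control traces (Lemma 3.6) | Tensoring with $\mathcal Z$, and the elementary Lemma 5 |
| Pimsner–Voiculescu computations (Lemmas 3.7, 3.10, 3.11) | Pimsner's KK-equivalence, with nothing to compute |
| General criteria for simplicity and KMS weights of crossed products | The corresponding criteria for Toeplitz–Pimsner algebras |
| Recognition of $\mathcal Z$ among monotracial algebras (Lemma 3.12) | The same |

The idea is as follows. KMS states of $\mathcal T$ correspond to tracial states $\tau$ of the coefficient algebra with $F_\beta\tau\le\tau$, where $F_\beta$ is a transfer operator. We arrange that
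$$F_\beta=R\circ\cosh(\pi-\beta)\circ I,\qquad I\circ R=\mathrm{id}.$$
Since $\cosh x>1$ for $x\ne0$, the inequality selects exactly the fibre $S_\beta$.

Several ingredients are borrowed. Encoding a bundle in a dimension group, as in Section 3, is the idea of [BEK]. Kumjian [K] used Toeplitz–Pimsner algebras to obtain simplicity without changing the KK-class. His algebras are purely infinite; Suzuki [S] obtained finite simple algebras as crossed products of Pimsner algebras by flows. Lemma 3 uses excision of pure states in the sense of [AAP]. The tensor product argument in Section 7 is that of [EST, Theorem 4.1]. We prove what we need of these below.

## 2. Results used

A *trace* is a bounded positive tracial functional. We use the following elementary fact. If $B$ is simple and unital and $0\ne b\in B$, then there are finitely many $y_i\in B$ with
$$\sum_i y_i^*b^*by_i=1.\tag{1}$$

**(T1) AF algebras** [EHS, E]. A countable unperforated ordered abelian group with Riesz interpolation and an order unit is $(K_0(B),[1])$ for a unital AF algebra $B$. This algebra is simple if every non-zero positive element is an order unit. The tracial states of $B$ correspond, affinely and homeomorphically, to the states of $K_0(B)$. Every positive endomorphism of $K_0(B)$ that sends $[1]$ to an element $\le[1]$ is induced by a \*-endomorphism of $B$.

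From now on $A$ is a separable unital C\*-algebra and Hilbert modules are countably generated. By Kasparov's stabilization theorem, a Hilbert $A$-module $Y$ has a *frame*, that is, a sequence $(\zeta_i)$ with $\sum_i\zeta_i\langle\zeta_i,\eta\rangle=\eta$ for all $\eta\in Y$.

**(T2) Induced traces** [LN, Theorem 1.1]. For a trace $\tau$ on $A$, the formula
$$\operatorname{Tr}^Y_\tau(x)=\sum_i\tau(\langle\zeta_i,x\zeta_i\rangle)\in[0,\infty]$$
defines a tracial weight on the positive adjointable operators on $Y$. It does not depend on the frame. Moreover $\operatorname{Tr}^Y_\tau(1)\ge\tau(\langle\xi,\xi\rangle)$ whenever $\|\xi\|\le1$.

A *correspondence* $X$ over $A$ is a Hilbert $A$-module with a unital left action of $A$ by adjointable operators. Its Toeplitz–Pimsner algebra $\mathcal T_X$ is the universal C\*-algebra generated by $A$ and elements $T_\eta$, linear in $\eta\in X$, with
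$$T_{a\eta a'}=aT_\eta a',\qquad T_\eta^*T_\zeta=\langle\eta,\zeta\rangle .$$
It is separable and has unit $1_A$. Put $T_{\eta_1\otimes\dots\otimes\eta_n}=T_{\eta_1}\cdots T_{\eta_n}$, and $T_a=a$ for $a\in X^{\otimes0}=A$. The elements $T_\eta T_\zeta^*$ with $\eta\in X^{\otimes m}$ and $\zeta\in X^{\otimes n}$ span a dense subspace. A state is *gauge-invariant* if it vanishes on those with $m\neq n$.

**(T3) Permanence** [BO, Theorem 4.6.25], [P, Theorem 4.4]. If $A$ is nuclear, so is $\mathcal T_X$. If $X$ is full and the left action is faithful, the inclusion $A\to\mathcal T_X$ is a KK-equivalence.

**(T4) Faithfulness** [FR, Theorem 3.1]. Let $X=\bigoplus_\lambda X_\lambda$ be a direct sum of correspondences. A representation of $\mathcal T_X$ on $H$ is faithful if, for every finite set $L$ of indices, $A$ acts faithfully on the orthogonal complement of $\{T_\eta h:\eta\in X_\lambda,\ \lambda\in L,\ h\in H\}$.

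Now let $X=X^+\oplus X^-$ be a direct sum of correspondences. Give $X^\pm$ degree $\pm1$, and add degrees in tensor products. There is a $2\pi$-periodic flow $\theta$ on $\mathcal T_X$ that fixes $A$ and satisfies $\theta_r(T_\eta)=e^{idr}T_\eta$ for $\eta$ of degree $d$. For a trace $\tau$ on $A$ and $a\ge0$, put
$$(F_\beta\tau)(a)=e^{-\beta}\operatorname{Tr}^{X^+}_\tau(a)+e^{\beta}\operatorname{Tr}^{X^-}_\tau(a).$$

**(T5) KMS states** [LN, Theorem 3.5(i),(ii)]. For each $\beta\in\mathbb R$, restriction to $A$ is a bijection from the gauge-invariant $\beta$-KMS states of $\theta$ onto the tracial states $\tau$ of $A$ with $F_\beta\tau\le\tau$.

The last result is needed only to pass from Theorem B to Theorem A.

**(T6) Recognition of $\mathcal Z$** ([MS]; in this form [TWW, Corollary E]). Let $D$ be simple, separable, unital and nuclear, with a unique tracial state. If the unital inclusion $\mathbb C\to D$ is a KK-equivalence, then $D\otimes\mathcal Z\cong\mathcal Z$.

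This is a case of the classification of monotracial algebras by ordered K-theory. Indeed, the KK-equivalence gives the UCT, $K_1=0$ and $K_0=\mathbb Z[1]$, and the trace forces the usual order on $K_0$.

## 3. An AF algebra

Fix a non-empty compact simplex bundle $(S,\pi)$. The Banach space $\operatorname{Aff}(S)$ is separable and is closed under multiplication by continuous functions of $\pi$. Choose a countable dense $\mathbb Q$-subspace $G\subseteq\operatorname{Aff}(S)$ with $1\in G$ and $e^{\pm\pi}G\subseteq G$. Let $G^+$ consist of $0$ and the strictly positive functions in $G$. Then $G$ is unperforated, and every non-zero positive element is an order unit.

**Lemma 1.** *$G$ has Riesz interpolation.*

*Proof.* Let $f_1,f_2\le g_1,g_2$ in $G$. If some $f_i$ equals some $g_j$, that element interpolates. So assume that $f_i<g_j$ everywhere, for all $i,j$.

Let $\beta\in\pi(S)$. Since $S_\beta$ is a simplex, some continuous affine function on $S_\beta$ lies strictly between the $f_i$ and the $g_j$. The restrictions of elements of $\operatorname{Aff}(S)$ contain the constants and separate points, so by Hahn–Banach they are dense among the continuous affine functions on $S_\beta$. Hence some $h_\beta\in\operatorname{Aff}(S)$ satisfies $f_i<h_\beta<g_j$ on $S_\beta$. By compactness, the same inequalities hold over a neighbourhood of $\beta$.

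Patch finitely many $h_\beta$ with a partition of unity on $\pi(S)$. This gives $h\in\operatorname{Aff}(S)$ with $f_i<h<g_j$ on $S$. Any element of $G$ close enough to $h$ interpolates. ∎

Let $B$ be the simple unital AF algebra with $(K_0(B),[1])=(G,1)$. A positive homomorphism $\phi:G\to\mathbb R$ satisfies $|\phi(g)|\le\phi(1)\|g\|$. So the traces $\sigma$ on $B$ correspond to the positive functionals $\hat\sigma$ on $\operatorname{Aff}(S)$, with $\hat\sigma(1)=\sigma(1)$.

For $s\in S$, let $\sigma_s$ be the tracial state corresponding to evaluation at $s$. The map $s\mapsto\sigma_s$ is continuous, injective and fibrewise affine. For a positive continuous function $f$ of $\pi$, let $f\sigma$ be the trace corresponding to $g\mapsto\hat\sigma(fg)$. Put
$$c_\beta=\cosh(\pi-\beta).$$
Clearly $c_\beta\sigma_s=\sigma_s$ for $s\in S_\beta$.

**Lemma 2.** *Every non-zero trace $\sigma$ on $B$ satisfies $(c_\beta\sigma)(1)\ge\sigma(1)$. If equality holds, then $\sigma=\sigma(1)\sigma_s$ for some $s\in S_\beta$.*

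*Proof.* We may assume that $\sigma(1)=1$. By Hahn–Banach, $\hat\sigma$ is given by a probability measure $m$ on $S$. Then $(c_\beta\sigma)(1)=\int\cosh(\pi-\beta)\,dm\ge1$. If equality holds, $m$ is concentrated on $S_\beta$, and we take $s$ to be its barycentre. ∎

## 4. A module over the cone

Let
$$A=\{a\in C([1,\infty],B):a(\infty)\in\mathbb C1\}.$$
This is the unitized cone over $B$. It is nuclear, and the unital inclusion $\mathbb C\to A$ is a homotopy equivalence.

**Lemma 3.** *There are a Hilbert $A$-module $Y$ with a unital left action of $B$, a vector $\xi\in Y$ with $\langle\xi,\xi\rangle=1$, and integers $k(t)\ge1$ for $1\le t<\infty$, such that*
$$\operatorname{Tr}^Y_{\sigma\circ\mathrm{ev}_t}\big|_B=k(t)\,\sigma$$
*for every trace $\sigma$ on $B$.*

*Proof.* Write $B$ as the closure of an increasing union of finite-dimensional subalgebras $B_n$. Choose minimal projections $p_n\in B_n$ with $p_{n+1}\le p_n$. Let $B$ act on the Hilbert module $\ell^2(B)$ by left multiplication in each coordinate.

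Applying (1) to $p_n$ gives a finitely supported vector $x_n=(p_ny_i)_i\in\ell^2(B)$ with $p_nx_n=x_n$ and $\langle x_n,x_n\rangle=1$. Place the $x_n$ on disjoint sets of coordinates, and put
$$\xi(n+u)=\sqrt{1-u}\;x_n+\sqrt u\;x_{n+1}\qquad(n\ge1,\ 0\le u\le1).$$
Then $\langle\xi(t),\xi(t)\rangle=1$, and $p_n\xi(t)=\xi(t)$ for $t\ge n$.

If $b\in B_n$, then $p_nbp_n\in\mathbb Cp_n$, so the function $t\mapsto\langle\xi(t),b\xi(t)\rangle$ is a constant scalar for $t\ge n$. By density, this function belongs to $A$ for every $b\in B$.

Let $Y$ be the closed linear span in $C_b([1,\infty),\ell^2(B))$ of the functions
$$t\mapsto b\,\xi(t)\,a(t)\qquad(b\in B,\ a\in A).$$
With pointwise operations, $Y$ is a separable Hilbert $A$-module with a unital left action of $B$.

Fix $t<\infty$. The space $Y_t=\operatorname{span}B\xi(t)B$ is a non-zero sub-bimodule of $B^m=\mathbb C^m\otimes B$ for some finite $m$. As an algebraic $B$-bimodule, $B$ is simple, and its endomorphism ring is its centre $\mathbb C$. So every sub-bimodule of $B^m$ is a direct summand, and hence is the range of an idempotent scalar matrix. Thus $Y_t=V\otimes B$ for a non-zero subspace $V\subseteq\mathbb C^m$. Put $k(t)=\dim V$.

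In particular $Y_t$ is closed. So evaluation at $t$ maps $Y$ onto $Y_t$ and takes a frame to a frame. For $b\ge0$ this gives
$$\operatorname{Tr}^Y_{\sigma\circ\mathrm{ev}_t}(b)=\operatorname{Tr}^{Y_t}_\sigma(b)=k(t)\sigma(b).$$
The last equality uses the frame $(e_l\otimes1)$, where $(e_l)$ is an orthonormal basis of $V$. ∎

Choose a dense sequence $(t_j)_{j\ge1}$ in $[1,\infty)$ and put $w_j=2^{-j}/k(t_j)$. For traces $\tau$ on $A$ and $\sigma$ on $B$, define
$$I\tau=\operatorname{Tr}^Y_\tau\big|_B,\qquad R\sigma=\sum_jw_j\,\sigma\circ\mathrm{ev}_{t_j}.$$
Here $R\sigma$ is a trace on $A$, and $I\tau$ is a possibly infinite tracial weight on $B$. The frame formula shows that $I$ respects sums with positive coefficients. Hence Lemma 3 and (T2) give
$$IR\sigma=\sigma,\qquad (I\tau)(1)\ge\tau(1).\tag{2}$$

## 5. The algebra and the flow

Fix an integer $N\ge2$ with $e^{|\pi|}<N$ on $S$. The numbers $w_j$ are rational and less than $1$. So (T1) gives endomorphisms $\rho_j^\pm$ of $B$ that act on $K_0(B)=G$ as multiplication by $\frac{w_j}{2N}e^{\pm\pi}$. They are non-zero, hence injective. For every trace $\sigma$ on $B$,
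$$\sigma\circ\rho_j^\pm=\frac{w_j}{2N}\,e^{\pm\pi}\sigma.\tag{3}$$

Let $E_j^\pm$ be the Hilbert $A$-module $\rho_j^\pm(1)Y$, with degree $\pm1$ and with left action
$$a\cdot\eta=\rho_j^\pm(a(t_j))\,\eta\qquad(a\in A).$$
Define
$$E=\bigoplus_{j\ge1}(E_j^+\oplus E_j^-),\qquad X=E^{\oplus N},\qquad\mathcal T=\mathcal T_X,$$
and let $\theta$ be the $2\pi$-periodic flow given by the degrees.

**Lemma 4.** *$\mathcal T$ is simple and nuclear, and $\mathbb C\to\mathcal T$ is a KK-equivalence.*

*Proof.* Let $0\ne a\in A$. There are infinitely many $j$ with $a(t_j)\ne0$. For any such $j$, apply (1) to $b=\rho_j^+(a(t_j))$ and put $\eta_i=\rho_j^+(1)y_i\xi\in E_j^+$. Then
$$\sum_i\langle a\cdot\eta_i,a\cdot\eta_i\rangle=\sum_i\langle by_i\xi,by_i\xi\rangle=1.$$
So $X$ is full and its left action is faithful. Now (T3) gives nuclearity and the KK-equivalence.

The same identity reads $\sum_i(aT_{\eta_i})^*(aT_{\eta_i})=1$. Hence, in any unital representation of $\mathcal T$ on a space $H\neq0$, the element $a$ is non-zero on some $T_{\eta_i}H$. Given finitely many of the summands $E_l^\pm$ of $X$, choose $j$ different from all their indices. Then $T_{\eta_i}H$ is orthogonal to $T_\zeta H$ for every $\zeta$ in those summands. By (T4) the representation is faithful. Thus $\mathcal T$ is simple. ∎

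The next lemma uses only that $X$ consists of at least two copies of $E$.

**Lemma 5.** *Every KMS state of $\theta$ is gauge-invariant. Every tracial state of $\mathcal T$ is $\theta$-invariant.*

*Proof.* Let $\omega$ be a $\beta$-KMS state, or let $\omega$ be any tracial state and put $\beta=0$. If $\eta\in X^{\otimes m}$ has degree $d$ and $\zeta\in X^{\otimes n}$, then
$$\omega(T_\eta T_\zeta^*)=e^{-\beta d}\,\omega(T_\zeta^*T_\eta).\tag{4}$$
For $m>n$ we have $T_\zeta^*T_\eta=T_{\eta'}$ for some $\eta'\in X^{\otimes(m-n)}$, and the case $m<n$ reduces to this by taking adjoints. So $\omega$ is gauge-invariant provided that $\omega(T_\eta)=0$ for all $\eta\in X^{\otimes m}$ with $m\ge1$.

Write $X^{\otimes m}=\bigoplus_\nu X_\nu$, where $\nu$ runs over the words of length $|\nu|=m$ in $N$ letters and each $X_\nu$ is a copy of $E^{\otimes m}$. Work in the GNS space $H$, and regard $\omega$ as a vector state. Let $P_\nu$ be the projection onto the closed span of $\{T_\zeta h:\zeta\in X_\nu,\ h\in H\}$. If $(\zeta_i)$ is a frame of $X_\nu$ consisting of homogeneous vectors, then
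$$P_\nu=\sum_iT_{\zeta_i}T_{\zeta_i}^*$$
in the strong topology.

The summands are fixed by $\theta$, so $\omega(P_\nu x)=\omega(xP_\nu)$ for $x\in\mathcal T$. By (4), the number $\omega(P_\nu)$ depends only on $|\nu|$. Distinct words of the same length give orthogonal projections, so
$$\omega(P_\nu)\le N^{-|\nu|}.$$

Now let $\eta\in X_\mu$ for a non-empty word $\mu$. Then $T_\eta$ maps $P_\nu H$ into $P_{\mu\nu}H$, and $T_\eta^*$ maps $P_{\mu\nu}H$ into $P_\nu H$. Thus $T_\eta P_\nu=P_{\mu\nu}T_\eta$, and for every $l\geq 1$,
$$\omega(T_\eta)=\omega(P_\mu T_\eta)=\omega(T_\eta P_\mu)=\omega(P_{\mu\mu}T_\eta)=\dots=\omega(P_{\mu^l}T_\eta).$$
By Cauchy–Schwarz, $|\omega(T_\eta)|\le N^{-l/2}\|\eta\|$. So $\omega(T_\eta)=0$, and $\omega$ is gauge-invariant.

If $\omega$ is tracial, it follows that $\omega(T_\eta T_\zeta^*)$ equals $\omega(\langle\zeta,\eta\rangle)$ when $m=n$ and is zero otherwise. These values are unchanged by $\theta$. ∎

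## 6. The KMS states

Put $w=\sum_jw_j$ and $\tau_s=w^{-1}R\sigma_s$. Each $\tau_s$ is a tracial state of $A$. The map $s\mapsto\tau_s$ is continuous and fibrewise affine, and it is injective by (2).

**Lemma 6.** *A tracial state $\tau$ of $A$ satisfies $F_\beta\tau\le\tau$ if and only if $\tau=\tau_s$ for some $s\in S_\beta$.*

*Proof.* Multiplying a frame of $Y$ by $\rho_j^\pm(1)$ gives a frame of $E_j^\pm$. Hence, for $a\ge0$,
$$(F_\beta\tau)(a)=N\sum_j\Big[e^{-\beta}(I\tau)\big(\rho_j^+(a(t_j))\big)+e^{\beta}(I\tau)\big(\rho_j^-(a(t_j))\big)\Big].\tag{5}$$
When $I\tau$ is finite, (3) turns this into
$$F_\beta\tau=R(c_\beta\,I\tau).\tag{6}$$

Let $s\in S_\beta$. Then $I\tau_s=w^{-1}\sigma_s$ and $c_\beta\sigma_s=\sigma_s$, so $F_\beta\tau_s=\tau_s$.

Conversely, suppose that $F_\beta\tau\le\tau$, and put $\sigma=I\tau$. By (5), the tracial weight $\sigma$ is finite on the non-zero projection $p=\rho_1^+(1)$. Applying (1) to $p$ gives $\sigma(1)=\sum_i\sigma(py_iy_i^*p)<\infty$. Also $\sigma\ne0$, by (2).

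By (6), $\tau=R(c_\beta\sigma)+\delta$ for a trace $\delta\ge0$. Apply $I$ and evaluate at $1$. By (2) and Lemma 2,
$$\sigma(1)=(c_\beta\sigma)(1)+(I\delta)(1)\ \ge\ \sigma(1)+\delta(1).$$
Therefore $\delta=0$ and $(c_\beta\sigma)(1)=\sigma(1)$. By Lemma 2, $\sigma$ is a multiple of $\sigma_s$ for some $s\in S_\beta$. So $\tau=R(c_\beta\sigma)$ is a multiple of $\tau_s$. Both are states, so $\tau=\tau_s$. ∎

**Proof of Theorem B.** Lemmas 4 and 5 give everything except statement 3. By Lemma 5, (T5) and Lemma 6, the two maps
$$S^\theta\ni(\omega,\beta)\mapsto(\omega|_A,\beta),\qquad S\ni s\mapsto(\tau_s,\pi(s))$$
are injective and have the same range. Both are continuous and fibrewise affine. The closed set $S^\theta$ lies over the compact set $\pi(S)$, so it is compact, as is $S$. Both maps are therefore homeomorphisms onto their common range, and the bundles are isomorphic. ∎

## 7. Proof of Theorem A

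Let $S_0$ be a single point, and take $(\mathcal T,\theta)$ from Theorem B. The tracial states of $\mathcal T$ are its $0$-KMS states, so there is exactly one. By (T6), $\mathcal T\otimes\mathcal Z\cong\mathcal Z$.

Consider the $2\pi$-periodic flow $\theta\otimes\mathrm{id}$ on $\mathcal T\otimes\mathcal Z$, and let $\mathrm{tr}$ be the unique tracial state of $\mathcal Z$. If $\omega$ is $\beta$-KMS for $\theta$, then $\omega\otimes\mathrm{tr}$ is $\beta$-KMS for $\theta\otimes\mathrm{id}$.

Conversely, let $\psi$ be $\beta$-KMS for $\theta\otimes\mathrm{id}$. The flow fixes $1\otimes\mathcal Z$ pointwise. So for each positive $x\in\mathcal T$, the functional $z\mapsto\psi(x\otimes z)$ is a trace on $\mathcal Z$, and hence equals $\psi(x\otimes1)\,\mathrm{tr}$. Thus $\psi=\omega\otimes\mathrm{tr}$, where $\omega=\psi(\,\cdot\otimes1)$ is $\beta$-KMS for $\theta$.

The maps $\omega\mapsto\omega\otimes\mathrm{tr}$ and $\psi\mapsto\psi(\,\cdot\otimes1)$ are continuous, affine and mutually inverse. So the KMS bundle of $\theta\otimes\mathrm{id}$ is isomorphic to $(S,\pi)$. ∎

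The same argument applies with any unital, separable, $\mathcal Z$-stable algebra $C$ with a unique tracial state in place of $\mathcal Z$, since $\mathcal T\otimes C\cong\mathcal T\otimes\mathcal Z\otimes C\cong C$. This recovers [EST, Theorem 4.1].

## References

[AAP] C. A. Akemann, J. Anderson, G. K. Pedersen, *Excising states of C\*-algebras*, Canad. J. Math. 38 (1986), 1239–1260.

[BEK] O. Bratteli, G. A. Elliott, A. Kishimoto, *The temperature state space of a C\*-dynamical system, II*, Ann. of Math. 123 (1986), 205–263.

[BO] N. P. Brown, N. Ozawa, *C\*-algebras and finite-dimensional approximations*, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

[E] G. A. Elliott, *On the classification of inductive limits of sequences of semisimple finite-dimensional algebras*, J. Algebra 38 (1976), 29–44.

[EHS] E. G. Effros, D. E. Handelman, C.-L. Shen, *Dimension groups and their affine representations*, Amer. J. Math. 102 (1980), 385–407.

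[ES] G. A. Elliott, Y. Sato, *Rationally AF algebras and KMS states of $\mathcal Z$-absorbing C\*-algebras*, arXiv:2207.11653.

[EST] G. A. Elliott, Y. Sato, K. Thomsen, *On the bundle of KMS state spaces for flows on a $\mathcal Z$-absorbing C\*-algebra*, arXiv:2112.13336.

[ET] G. A. Elliott, K. Thomsen, *The bundle of KMS state spaces for flows on a unital C\*-algebra*, arXiv:2109.06464.

[FR] N. J. Fowler, I. Raeburn, *The Toeplitz algebra of a Hilbert bimodule*, Indiana Univ. Math. J. 48 (1999), 155–181.

[K] A. Kumjian, *On certain Cuntz–Pimsner algebras*, Pacific J. Math. 217 (2004), 275–289.

[LN] M. Laca, S. Neshveyev, *KMS states of quasi-free dynamics on Pimsner algebras*, J. Funct. Anal. 211 (2004), 457–482.

[MS] H. Matui, Y. Sato, *Decomposition rank of UHF-absorbing C\*-algebras*, Duke Math. J. 163 (2014), 2687–2708.

[N] R. Neagu, *The admissible KMS bundles on classifiable C\*-algebras*, arXiv:2401.14096.

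[P] M. V. Pimsner, *A class of C\*-algebras generalizing both Cuntz–Krieger algebras and crossed products by $\mathbb Z$*, Fields Inst. Commun. 12 (1997), 189–212.

[S] Y. Suzuki, *Amenable actions on finite simple C\*-algebras arising from flows on Pimsner algebras*, arXiv:2305.13056.

[TWW] A. Tikuisis, S. White, W. Winter, *Quasidiagonality of nuclear C\*-algebras*, Ann. of Math. 185 (2017), 229–284.
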